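\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\JIrr}{\mathrm{JIrr}}
\newcommand{\MIrr}{\mathrm{MIrr}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Degree and dimension in semidistributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if every element of a finite semidistributive lattice has degree three in the Hasse diagram, then this diagram is the graph of a simple $3$-polytope oriented by a linear functional, and the lattice has order dimension three. With an example of Poliakova, this settles in every degree a question of Segovia on Hasse-regular lattices. The proof rests on a second theorem: the dimension of a semidistributive lattice, extremal or not, equals the chromatic number of its canonical join graph whenever this number is at most three. In arbitrary rank, we show that an extremal lattice of torsion classes of an algebra with $n$ simple modules has dimension at most $2^n-1$. No such bound holds for polytopes, since every large Boolean lattice is the oriented graph of a $5$-polytope. This answers the extremal version of another question of Segovia.
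\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{Every poset in this paper is finite. The definitions are collected in Section~\ref{sec:background}.}

A lattice is \emph{$r$-Hasse-regular} if each element lies on exactly $r$ edges of the Hasse diagram. Many semidistributive lattices in algebraic combinatorics have this property, among them the weak orders, the Cambrian lattices and the finite lattices of torsion classes. In these examples $r$ is the rank of a group or of an algebra, and the Hasse diagram is the graph of a simple polytope.

The order dimension of an $r$-Hasse-regular semidistributive lattice is at least $r$. Reading proved equality for the weak orders of the infinite families \cite{Rea03}. Segovia showed that the dimension of a semidistributive \emph{extremal} lattice is the chromatic number of its canonical join graph, and deduced equality for further families \cite{Seg25}. That paper ends with two questions on dimension. Does every $r$-Hasse-regular semidistributive lattice have dimension $r$ \cite[Question 5.6]{Seg25}? Does a lattice obtained by orienting the graph of an $n$-polytope have dimension $n$, at least when it is semidistributive or extremal \cite[Question 5.5]{Seg25}?

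Poliakova then found that the weak order of type $H_4$ has dimension at least $5$ \cite{Pol26}. So both answers are negative in rank four. Her examples say nothing about degree three, and she points out that they do not address extremal lattices.

Our main result concerns degree three. Its hypotheses involve no geometry, not even planarity.

\begin{theorem}\label{thm:main}
Let $L$ be a $3$-Hasse-regular semidistributive lattice.
\begin{itemize}
\item[$(i)$] The Hasse diagram of $L$ is the graph of a simple $3$-polytope, oriented by a linear functional. The $2$-faces are the intervals $[x,p\vee q]$, where $p$ and $q$ are distinct upper covers of $x$.
\item[$(ii)$] We have $\dim(L)=3$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $r\geq 1$. All $r$-Hasse-regular semidistributive lattices have dimension $r$ if and only if $r\leq 3$. The same holds with \emph{congruence uniform} in place of \emph{semidistributive}.
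\end{corollary}

Exact regularity is essential in Theorem~\ref{thm:main}. An upper bound on the degree gives nothing.

\begin{theorem}\label{thm:subcubic}
There are congruence uniform lattices of arbitrarily large dimension in which every element has degree at most $3$.
\end{theorem}

Part $(ii)$ of Theorem~\ref{thm:main} needs a way to pass from colorings to linear extensions without extremality. To a join-semidistributive lattice $L$ we attach a graph $K(L)$, which is the canonical join graph when $L$ is semidistributive. Up to isolated vertices it is the classical graph of critical pairs. For every poset, that graph is bipartite exactly when the dimension is at most two, but for larger values the dimension can be much bigger than the chromatic number \cite{FT00}. We show that semidistributivity extends the equality to three colors.

\begin{theorem}\label{thm:three}
Let $L$ be a join-semidistributive lattice with $|L|>1$. If $\chi(K(L))\leq 3$, then $\dim(L)=\chi(K(L))$.
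\end{theorem}

We then turn to arbitrary rank. Since equality between dimension and rank can fail, one asks whether the rank still bounds the dimension. For extremal lattices, algebras and polytopes give opposite answers.

\begin{theorem}\label{thm:torsion}
Let $A$ be a finite-dimensional algebra with $n\geq 1$ simple modules and finitely many torsion classes.
\begin{itemize}
\item[$(i)$] The canonical join graph of $\Tors(A)$ has chromatic number at most $2^n-1$.
\item[$(ii)$] If $\Tors(A)$ is extremal, then $n\leq\dim(\Tors(A))\leq 2^n-1$.
\item[$(iii)$] If $n\leq 3$, then $\dim(\Tors(A))=n$, whether or not $\Tors(A)$ is extremal.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:boolean}
For every $n\geq 5$, the Hasse diagram of the Boolean lattice of rank $n$ is the graph of a $5$-polytope, oriented by a linear functional.
\end{theorem}

The Boolean lattice of rank $n$ is distributive, hence semidistributive and extremal, and it has dimension $n$. So Theorem~\ref{thm:boolean} refutes the remaining versions of \cite[Question 5.5]{Seg25}. We were not able to extend Theorem~\ref{thm:main}$(i)$ to higher degree, to remove extremality from Theorem~\ref{thm:torsion}$(ii)$, or to determine the dimension of extremal Hasse-regular lattices of degree at least four.

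Several of the tools are borrowed. The proof of Theorem~\ref{thm:three} uses a winding number argument of the kind used for quadrangulations of the projective plane \cite{You96}. Theorem~\ref{thm:subcubic} carries out Burling's construction \cite{Bur65,PKK14} with Day's doublings. The coloring in Theorem~\ref{thm:torsion} is reduction modulo $2$, as in the usual $3$-coloring of the Farey graph. Theorem~\ref{thm:boolean} is a short deduction from a construction of Joswig and Ziegler \cite{JZ00}.

Section~\ref{sec:background} fixes notation and proves some elementary lemmas. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, Theorem~\ref{thm:main} in Sections~\ref{sec:sphere} and~\ref{sec:dimcubic}, and Theorem~\ref{thm:subcubic} in Section~\ref{sec:subcubic}. Section~\ref{sec:applications} treats torsion classes and polytopes, and Section~\ref{sec:questions} lists open questions.

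\section{Background}\label{sec:background}

\subsection{Vocabulary on lattices}

An \emph{edge} of a lattice $L$ is a cover relation $x\lessdot y$, directed from $x$ to $y$. An element has \emph{type} $(d,u)$ if it has $d$ lower covers and $u$ upper covers. Its \emph{degree} is then $d+u$. An \emph{angle} at $x$ is a pair of distinct edges containing $x$. It is a \emph{bottom angle} if both edges go up from $x$, a \emph{top angle} if both go down from $x$, and a \emph{side angle} otherwise.

We write $\JIrr(L)$ for the set of elements $j$ with a single lower cover $j_*$, and $\MIrr(L)$ for the set of elements $m$ with a single upper cover $m^*$. The lattice is \emph{extremal} if both sets have as many elements as a longest chain has edges.

\subsection{Semidistributive lattices}

A lattice is \emph{join-semidistributive} if $x\vee y=x\vee z$ implies $x\vee(y\wedge z)=x\vee y$. It is \emph{meet-semidistributive} if the dual law holds, and \emph{semidistributive} if both laws hold. The following standard facts can be found in \cite{FJN95,RST21}.

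If $L$ is join-semidistributive and $x\lessdot y$, then $\{z\mid z\leq y,\ z\not\leq x\}$ has a minimum, called the \emph{label} of the edge. The label is the unique $j\in\JIrr(L)$ such that $j\leq y$, $j\not\leq x$ and $j_*\leq x$. For $m\in\MIrr(L)$, let $j_m$ be the label of $m\lessdot m^*$. If $L$ is semidistributive, then $m\mapsto j_m$ is a bijection from $\MIrr(L)$ to $\JIrr(L)$, with inverse
\[
\kappa(j)=\max\{z\mid z\geq j_*,\ z\not\geq j\}.
\]

The next lemma is well known.

\begin{lemma}\label{lem:faces}
Let $L$ be semidistributive, let $p_1,\dots,p_k$ be distinct upper covers of $u$, and let $v=p_1\vee\dots\vee p_k$. The atoms of $[u,v]$ are exactly $p_1,\dots,p_k$. Its coatoms are the $k$ distinct elements
\[
c_i=\max\{z\in[u,v]\mid z\not\geq p_i\},
\]
and their meet is $u$. The edges $u\lessdot p_i$ and $c_i\lessdot v$ have the same label.
\end{lemma}

\begin{proof}
Another atom $p$ would satisfy $p\wedge p_i=u$ for all $i$, hence $p\wedge v=u$ by meet-semidistributivity. This is impossible.

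By the same law, the elements $z\in[u,v]$ with $z\wedge p_i=u$ are closed under joins. So $c_i$ exists, and it lies above every atom except $p_i$. Anything strictly above $c_i$ in $[u,v]$ lies above all atoms, so $c_i$ is a coatom. Every element of $[u,v]$ other than $v$ misses some $p_i$, so there are no other coatoms. The meet of the $c_i$ lies above no atom, so it is $u$.

If $j$ labels $u\lessdot p_i$, then $j\leq v$ and $j_*\leq c_i$. Also $j\not\leq c_i$, since $u\vee j=p_i$. Thus $j$ labels $c_i\lessdot v$.
\end{proof}

\begin{definition}
A \emph{face} of a semidistributive lattice is an interval $[u,v]$ as in Lemma~\ref{lem:faces} with $k=2$. Its \emph{bottom edges} are $u\lessdot p_1$ and $u\lessdot p_2$, and its \emph{top edges} are $c_1\lessdot v$ and $c_2\lessdot v$. Its \emph{sides} are the intervals $[p_1,c_2]$ and $[p_2,c_1]$.
\end{definition}

Each element of a face other than $u$ and $v$ lies above exactly one of $p_1,p_2$, hence in exactly one side. No edge is both a bottom edge and a top edge of the same face. By Lemma~\ref{lem:faces} and its dual, every bottom angle consists of the bottom edges of a unique face, and every top angle consists of the top edges of a unique face.

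\subsection{Order dimension}

The \emph{dimension} of a poset is the least number of linear extensions whose intersection is the given order.

\begin{definition}
Let $L$ be join-semidistributive. The directed graph $D(L)$ has vertex set $\MIrr(L)$ and an arc $m\to m'$ whenever $j_m\leq m'$. The graph $K(L)$ has the same vertices, and $m$ is adjacent to $m'$ if both $m\to m'$ and $m'\to m$ are arcs.
\end{definition}

There are no loops, since $j_m\not\leq m$. The following is the usual description of dimension by critical pairs \cite{Tro92}, adapted to our setting.

\begin{lemma}\label{lem:dim}
Let $L$ be join-semidistributive with $|L|>1$.
\begin{itemize}
\item[$(i)$] If $x\not\leq y$, there is $m\in\MIrr(L)$ with $j_m\leq x$ and $y\leq m$.
\item[$(ii)$] The dimension of $L$ is the least number of parts in a partition of $\MIrr(L)$ into sets containing no directed cycle of $D(L)$. In particular, $\dim(L)\geq\chi(K(L))$.
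\end{itemize}
\end{lemma}

\begin{proof}
Choose $m$ maximal among the elements above $y$ and not above $x$. Every upper cover of $m$ is above $x$, so $m$ is not the meet of two upper covers. Also $m\neq\hat1$. Thus $m\in\MIrr(L)$, with $x\leq m^*$ and $x\not\leq m$. This gives $j_m\leq x$.

By $(i)$, a family of linear extensions has intersection $L$ if and only if, for each $m$, one of them places $m$ before $j_m$. A single linear extension can do this for all $m\in X$ if and only if adding the relations $m<j_m$, for $m\in X$, to the order creates no cycle. This happens exactly when $X$ contains no directed cycle of $D(L)$.
\end{proof}

When $L$ is semidistributive we identify $m$ with $j_m$. Then $j,j'\in\JIrr(L)$ are adjacent in $K(L)$ if and only if $j\leq\kappa(j')$ and $j'\leq\kappa(j)$. This is the \emph{canonical join graph} \cite{Bar19,RST21}. It can be read from the edge labels.

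\begin{lemma}\label{lem:adjacent}
In a semidistributive lattice, $j$ and $j'$ are adjacent in $K(L)$ if and only if they label the two edges of a bottom angle.
\end{lemma}

\begin{proof}
Suppose that $j$ and $j'$ label distinct edges $x\lessdot p$ and $x\lessdot p'$. Then $j_*\leq p'$ and $j\not\leq p'$, so $j'\leq p'\leq\kappa(j)$. Symmetrically, $j\leq\kappa(j')$.

Conversely, let $j$ and $j'$ be adjacent and put $x=\kappa(j)\wedge\kappa(j')$. Then $j_*\leq x$, $j\not\leq x$ and $x\vee j\leq\kappa(j')$. If $x\leq z<x\vee j$, then $z\not\geq j$, so $z\leq\kappa(j)$ and therefore $z=x$. Hence $x\lessdot x\vee j$ is an edge with label $j$. The same argument applies to $j'$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.5]{Seg25}}]\label{thm:segovia}
If $L$ is semidistributive and extremal with $|L|>1$, then $\dim(L)=\chi(K(L))$.
\end{theorem}

\subsection{Congruence uniform lattices}\label{sec:doubling}

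Let $C$ be an interval of $L$. The \emph{doubling} $L[C]$ is obtained by replacing each $c\in C$ by two elements $(c,0)$ and $(c,1)$. Two elements lying over $C$ are compared in the product order on $C\times\{0<1\}$. Any other two elements are compared as their images in $L$. A lattice is \emph{congruence uniform} if it arises from the one-element lattice by repeated doublings of intervals. Such lattices are semidistributive \cite{Day79}.

The edges of $L[C]$ are as follows. Each edge of $C$ appears twice, and there are new edges $(c,0)\lessdot(c,1)$. An edge entering $C$ from below now ends at a copy $(c,0)$, and an edge leaving $C$ upwards now starts at a copy $(c,1)$. The remaining edges are unchanged.

Suppose that $L$ is semidistributive, and identify each $j\in\JIrr(L)$ with the least element of $L[C]$ lying over it. Then an edge lying over an edge of $L$ keeps the label of that edge, and the new edges share the new label $(\min C,1)$. By Lemma~\ref{lem:adjacent}, $K(L)$ is a subgraph of $K(L[C])$, and the new label is adjacent to the label of every edge of $C$.

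\subsection{Torsion classes}

Let $A$ be a finite-dimensional algebra over a field, with $n$ simple modules up to isomorphism. A \emph{torsion class} is a class of finite-dimensional modules closed under quotients and extensions. The torsion classes form a lattice $\Tors(A)$ under inclusion. A \emph{brick} is a module whose endomorphism ring is a division ring. Two bricks are \emph{hom-orthogonal} if there is no nonzero map between them in either direction. The \emph{dimension vector} of a module is the vector in $\Z^n$ of its composition multiplicities.

\begin{proposition}\label{prop:reptheory}
Suppose that $\Tors(A)$ is finite.
\begin{itemize}
\item[$(i)$] The lattice $\Tors(A)$ is semidistributive and $n$-Hasse-regular \cite{AIR14,DIRRT23}.
\item[$(ii)$] The graph $K(\Tors(A))$ is isomorphic to the graph on isomorphism classes of bricks in which two bricks are adjacent when they are hom-orthogonal \cite{BCZ19}.
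\item[$(iii)$] The dimension vectors of pairwise hom-orthogonal bricks form part of a basis of $\Z^n$. Indeed, such bricks belong to a common $2$-term simple-minded collection \cite{Asa20}, and the classes of the objects of a simple-minded collection form a basis of the Grothendieck group \cite{KY14}.
\end{itemize}
\end{proposition}

\section{The main results}

\subsection{Colorings with three colors}\label{sec:three}

By Lemma~\ref{lem:dim}, Theorem~\ref{thm:three} follows from the next statement, which shows that no recoloring is ever needed.

\begin{theorem}\label{thm:acyclic}
Let $L$ be join-semidistributive. In any proper coloring of $K(L)$ with at most three colors, no directed cycle of $D(L)$ is monochromatic.
\end{theorem}

\begin{proof}
Take the colors in $\Z/3\Z$. Suppose that there is a monochromatic directed cycle, and let $m_0\to m_1\to\dots\to m_{k-1}\to m_0$ be a shortest one. Indices are read modulo $k$, and we write $j_a$ for $j_{m_a}$. The coloring is proper, so $k\geq3$. By minimality,
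\begin{equation}\label{eq:chordless}
j_a\leq m_b\quad\Longleftrightarrow\quad b=a+1.
\end{equation}

\smallskip
\noindent\textit{Step 1: auxiliary vertices.}
For $b\notin\{a,a+1\}$, use Lemma~\ref{lem:dim}$(i)$ to choose $z(a,b)\in\MIrr(L)$ with
\[
j_{z(a,b)}\leq j_a\qquad\text{and}\qquad m_b\leq z(a,b).
\]
If $z(a,b)=m_b$, then $j_b\leq j_a\leq m_{a+1}$, which contradicts \eqref{eq:chordless} since $a\neq b$. Hence $z(a,b)\geq m_b^*\geq j_b$. We also have $z(a,b)\geq m_b\geq j_{b-1}$. Therefore $j_{z(a',b')}\leq z(a,b)$ whenever $a'\in\{b-1,b\}$. This gives
\begin{equation}\label{eq:adj1}
z(a,b)\text{ is adjacent to }z(a',b')\quad\text{if }a'\in\{b-1,b\}\text{ and }a\in\{b'-1,b'\}.
\end{equation}
Moreover $j_a\leq m_{a+1}\leq z(a-1,a+1)$ and $j_{z(a-1,a+1)}\leq j_{a-1}\leq m_a$, so
\begin{equation}\label{eq:adj2}
m_a\text{ is adjacent to }z(a-1,a+1).
\end{equation}

\smallskip
\noindent\textit{Step 2: a colored strip.}
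Let $\Sigma$ be the graph whose vertices are the pairs $(p,q)\in\Z^2$ with $q-p$ odd and $3\leq q-p\leq 2k-3$. Two pairs are adjacent if both coordinates differ by $\pm1$. In the coordinates $\big(\frac{p+q-1}{2},\frac{q-p-1}{2}\big)$, this is the square grid $\Z\times\{1,\dots,k-2\}$.

A vertex of $\Sigma$ has one odd coordinate $2a+1$ and one even coordinate $2b$. These are not consecutive modulo $2k$, so $b\notin\{a,a+1\}$ modulo $k$. Give this vertex the color of $z(a,b)$.

Along an edge of $\Sigma$, the coordinate $2a+1$ becomes $2b'$ with $a\in\{b'-1,b'\}$, and the coordinate $2b$ becomes $2a'+1$ with $a'\in\{b-1,b\}$. By \eqref{eq:adj1}, the coloring of $\Sigma$ is proper. It is preserved by the automorphism
\[
g(p,q)=(q,p+2k).
\]

\smallskip
\noindent\textit{Step 3: a height function.}
Assign to each oriented edge of $\Sigma$ the number $\pm1$ congruent modulo $3$ to the change of color along it. Around a unit square these numbers have an even sum, divisible by $3$ and of absolute value at most $4$. So the sum is $0$. Hence there is a function $h\colon\Sigma\to\Z$ which is congruent to the color modulo $3$ and changes by $\pm1$ along every edge.

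The functions $h\circ g$ and $h$ change in the same way along each edge, so $h\circ g-h$ is a constant $d$. Each edge changes the parity of both $h$ and $p$, and $g$ changes the parity of $p$. Therefore $d$ is odd. It is also divisible by $3$, since $g$ preserves colors. Applying $g$ twice gives
\[
|h(p+2k,q+2k)-h(p,q)|=2|d|\geq6.
\]

Put $h_a=h(2a-1,2a+2)$ for $a\in\Z$. Consecutive points of this form are joined by a path of length two through $(2a,2a+3)$, so $h_{a+1}-h_a\in\{-2,0,2\}$. Since $|h_k-h_0|\geq6$, the numbers $h_a$ take three values $t,t+2,t+4$, and so they meet every class modulo $3$. But $h_a$ is congruent to the color of $z(a-1,a+1)$. By \eqref{eq:adj2}, this is never the color of the cycle. This is a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:acyclic} does not extend to four colors. In the Boolean lattice on $\Z/3\Z$, double the three disjoint edges $\{i\}\lessdot\{i,i+1\}$. The three new labels are pairwise non-adjacent and form a directed cycle, and all of them can receive a fourth color.
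\end{remark}

\subsection{Lattices of degree three are polytopal}\label{sec:sphere}

In this section and the next, $L$ is a $3$-Hasse-regular semidistributive lattice. Thus $\hat0$ has type $(0,3)$, $\hat1$ has type $(3,0)$, and every other element has type $(1,2)$ or $(2,1)$.

Let $a_1,a_2,a_3$ be the atoms. By Lemma~\ref{lem:faces} their join has three lower covers, so it is $\hat1$. The coatoms of $L$ are therefore $c_i=\kappa(a_i)$, and the edge $c_i\lessdot\hat1$ has label $a_i$.

We do not know in advance that the sides of a face are chains. To get around this, choose a maximal chain in each side of each face $Q$. With the bottom and top edges of $Q$, the two chains form a cycle $\partial Q$ in the Hasse diagram. For an edge $e$, let $N(e)$ be the number of faces $Q$ such that $\partial Q$ contains $e$. For an angle $\alpha$, let $\mu(\alpha)$ be the number of faces $Q$ such that $\partial Q$ contains both edges of $\alpha$. Two observations are immediate.
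\begin{itemize}
\item[(A)] We have $\mu(\alpha)=1$ for every bottom angle and every top angle.
\item[(B)] At either end of an edge $e$, the number $N(e)$ is the sum of $\mu$ over the two angles at that end which contain $e$.
\end{itemize}

\begin{lemma}\label{lem:cover}
For every choice of the chains, $\mu(\alpha)=1$ for all angles $\alpha$ and $N(e)=2$ for all edges $e$.
\end{lemma}

\begin{proof}
We first show that $\mu$ never vanishes. By (A) and by duality, it suffices to consider side angles at elements of type $(1,2)$. Suppose that $x$ is maximal among the elements of type $(1,2)$ having a side angle with $\mu=0$. Let $e$ be the edge $x\lessdot y$ of that angle. By (A) and (B) we have $N(e)=1$. The only cycle through $e$ is thus $\partial Q$, where $Q$ is the face with minimum $x$.

If $y$ had a second lower cover, then $e$ would be a top edge of some face. That face would differ from $Q$, of which $e$ is a bottom edge, and we would get $N(e)\geq2$. So $y$ has a single lower cover, and hence type $(1,2)$. Applying (B) at $y$, we find that one of the two side angles at $y$ has $\mu=0$. This contradicts the maximality of $x$.

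We now prove by induction along a linear extension that all angles at an element $x$ have $\mu=1$. Each edge $e$ going down from $x$ has $N(e)=2$, by (B) applied at its lower end. The two angles at $x$ containing $e$ have $\mu\geq1$, so both have $\mu=1$. Every other angle at $x$ is a bottom angle, and (A) applies. The statement on $N$ follows from (B).
\end{proof}

\begin{proposition}\label{prop:sphere}
Both sides of every face of $L$ are chains. Attaching a disc to the Hasse diagram along each cycle $\partial Q$ produces a $2$-sphere, in which two distinct faces meet in at most one edge or one vertex.
\end{proposition}

\begin{proof}
If a side had two different maximal chains, then replacing one by the other would change $N(e)$ for some edge $e$. This contradicts Lemma~\ref{lem:cover}. Hence the Hasse diagram of each face $Q$ is the cycle $\partial Q$.

Each edge lies on two discs, and each of the three angles at a vertex lies on one disc. We therefore obtain a closed connected surface. Suppose that $s$ elements have type $(1,2)$ and $t$ elements have type $(2,1)$. There are $s+t+2$ vertices. Counting edges by their lower ends gives $2s+t+3$ edges, and counting faces by their bottom angles gives $s+3$ faces. The Euler characteristic is $2$, so the surface is a sphere.

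A nonempty intersection of two faces is an interval. If this interval had at least three elements, it would contain a chain $x\lessdot y\lessdot z$. The corresponding angle would then have $\mu\geq2$, which is impossible.
\end{proof}

To realize this sphere we use the oriented form of Steinitz's theorem.

\begin{theorem}[Mihalisin and Klee \cite{MK00}]\label{thm:MK}
Consider an acyclic orientation of a $3$-connected planar graph. Suppose that the graph and each of its facial cycles have a unique source and a unique sink, and that three internally disjoint directed paths lead from the source to the sink. Then this directed graph is the graph of a $3$-polytope, oriented by a linear functional.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
Consider a map on the sphere whose faces are bounded by cycles, and in which two faces meet in at most one edge or one vertex. It is a standard fact that the graph of such a map is $3$-connected. By Proposition~\ref{prop:sphere}, this applies to the Hasse diagram of $L$. The diagram and its facial cycles have unique sources and sinks, because they are the diagrams of intervals.

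For $i\in\Z/3\Z$, the interval $[a_i,c_{i+1}]$ consists of the elements above $a_i$ and not above $a_{i+1}$. These three intervals are nonempty and pairwise disjoint. A maximal chain in each of them gives three internally disjoint directed paths from $\hat0$ to $\hat1$.

Theorem~\ref{thm:MK} now provides the polytope, which is simple because its graph is cubic. A $3$-connected planar graph has a unique set of facial cycles, so the $2$-faces of the polytope are the faces of $L$.
\end{proof}

\subsection{Dimension of lattices of degree three}\label{sec:dimcubic}

We use the sphere to color $K(L)$.

\begin{lemma}\label{lem:bipartite}
The graph obtained from $K(L)$ by deleting the three atoms is bipartite.
\end{lemma}

\begin{proof}
Orient the sphere, so that each edge, directed upwards, has a face on its left and a face on its right. A face lies to the left of all edges in one of its two maximal chains, and to the right of all edges in the other.

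Let $e$ be an edge whose label is not an atom. Then $e$ contains neither $\hat0$ nor $\hat1$. So it is a bottom edge of at most one face, and a top edge of at most one face. Call $e$ \emph{left} if it is a bottom edge of the face on its left or a top edge of the face on its right. Define \emph{right} symmetrically. No edge is both left and right, since no edge is a bottom edge and a top edge of the same face.

Let $j$ be the label of $e$, and suppose that $e$ is not the edge $j_*\lessdot j$. The upper end of $e$ is then not join-irreducible, so $e$ is a top edge of a face $Q$. Let $e'$ be the bottom edge of $Q$ in the other maximal chain. By Lemma~\ref{lem:faces}, $e'$ also has label $j$. The face $Q$ is on the right of $e$ exactly when it is on the left of $e'$. Thus $e$ and $e'$ are both left or both right.

The upper end of $e'$ is strictly below that of $e$. Repeating this step, we eventually reach $j_*\lessdot j$. It follows that no label occurs on both a left edge and a right edge.

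By Lemma~\ref{lem:adjacent}, two adjacent vertices of $K(L)$ label the two bottom edges of a face. If neither is an atom, then one of these edges is left and the other is right. This gives the bipartition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
For $j\in\JIrr(L)$, put
\[
T(j)=\{i\mid a_i\leq j\},\qquad S(j)=\{i\mid a_i\not\leq\kappa(j)\}.
\]
Both sets are nonempty, the second because $a_1\vee a_2\vee a_3=\hat1$. We have $T(a_i)=S(a_i)=\{i\}$. If $j$ and $j'$ are adjacent in $K(L)$, then $j\leq\kappa(j')$, and so $T(j)\cap S(j')=\emptyset$.

Let $X\sqcup Y$ be a bipartition as in Lemma~\ref{lem:bipartite}. Color each $j\in X$ by any element of $T(j)$, each $j\in Y$ by any element of $S(j)$, and $a_i$ by $i$. The ends of any edge of $K(L)$ can be named $j,j'$ so that the color of $j$ lies in $T(j)$ and the color of $j'$ lies in $S(j')$. Hence the coloring is proper.

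The atoms form a triangle, so $\chi(K(L))=3$. Theorem~\ref{thm:three} gives $\dim(L)=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
A $1$-Hasse-regular lattice is a chain with two elements. A $2$-Hasse-regular lattice is a polygon, which has dimension $2$. The case $r=3$ is Theorem~\ref{thm:main}.

The weak order of type $H_4$ is $4$-Hasse-regular and congruence uniform \cite{CLM04}, and its dimension is at least $5$ \cite{Pol26}. For $r\geq4$, take its product with the Boolean lattice of rank $r-4$. The product is $r$-Hasse-regular and congruence uniform. Dimension is additive for products of posets having distinct least and greatest elements \cite{Tro92}, so the product has dimension at least $r+1$.
\end{proof}

\subsection{Lattices of maximum degree three}\label{sec:subcubic}

Call an interval a \emph{probe} if it is a chain. Given a coloring of $K(L)$, the \emph{colors of a probe} are the colors of the labels of its edges. If $L'$ is obtained from $L$ by doublings, we say that an element of $L'$ \emph{lies over} its image in $L$. Doubling an interval does not affect the probes disjoint from it.

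\begin{lemma}\label{lem:burling}
Let $k\geq0$, and let $P$ be a probe with maximum $v$ in a semidistributive lattice $L$. By successively doubling probes lying over $P$, one can obtain a lattice $L'$ containing pairwise disjoint probes $P_1,\dots,P_t$ with the following properties.
\begin{itemize}
\item[$(i)$] Each $P_i$ consists of an initial segment that maps isomorphically onto $P$, followed by a final segment $R_i$ lying over $v$. The two segments share one element.
\item[$(ii)$] In every proper coloring of $K(L')$, some $R_i$ has at least $k$ colors.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=0$, take $P_1=P$ and $R_1=\{v\}$.

Assume the lemma for $k$. Apply it to $P$ to get probes $P_i$ with final segments $R_i$. Then apply it to each $P_i$ in turn. This gives pairwise disjoint probes $P_{ij}$, each made of a copy of $P$, a copy of $R_i$ and a final segment $R_{ij}$.

Double each $P_{ij}$, producing two disjoint copies $P_{ij}^0$ and $P_{ij}^1$. Next, double the copy of $R_{ij}$ contained in $P_{ij}^1$. Let $w$ be the minimum of this copy, and let $\ell_{ij}$ be the new label. By Section~\ref{sec:doubling}, $\ell_{ij}$ is adjacent to all labels of $R_{ij}$. Let $P'_{ij}$ be the interval from the least element lying over $P_{ij}^1$ to $(w,1)$. It is a probe made of a copy of $P$, a copy of $R_i$ and one edge labelled $\ell_{ij}$.

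The probes $P_{ij}^0$ and $P'_{ij}$ are pairwise disjoint and satisfy $(i)$. Consider a proper coloring of the final graph. It restricts to proper colorings at all earlier stages. So some $R_i$ has at least $k$ colors, and for this $i$ some $R_{ij}$ has at least $k$ colors.

If these two sets of colors differ, then the final segment of $P_{ij}^0$ has at least $k+1$ colors. If they are equal, then the color of $\ell_{ij}$ lies outside them, and the final segment of $P'_{ij}$ has at least $k+1$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Apply Lemma~\ref{lem:burling} to the one-element lattice. We get a congruence uniform lattice $L'$ with $\chi(K(L'))\geq k$. By the description of edges in Section~\ref{sec:doubling}, doubling a chain preserves the property that every element has at most two lower covers and at most two upper covers. So $L'$ has this property.

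Now double each element of type $(2,2)$, viewed as a one-element interval. It splits into an element of type $(2,1)$ and an element of type $(1,2)$, and no other type changes. The resulting lattice is congruence uniform and has maximum degree at most $3$. It contains $L'$ as a subposet, so its dimension is at least $k$ by Lemma~\ref{lem:dim}.
\end{proof}

\section{Torsion classes and polytopes in arbitrary rank}\label{sec:applications}

\subsection{Lattices of torsion classes}

Already for $n=2$, the number of bricks is unbounded among algebras whose lattice of torsion classes is finite and extremal. This follows from the classification in \cite{AHIKM}. So no bound on the dimension can come from the size of the lattice.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Color each brick by its dimension vector reduced modulo $2$. A basis of $\Z^n$ reduces to a basis of $(\Z/2\Z)^n$. By Proposition~\ref{prop:reptheory}$(iii)$, no brick gets the color $0$, and two hom-orthogonal bricks get different colors. By Proposition~\ref{prop:reptheory}$(ii)$, this is a proper coloring of $K(\Tors(A))$ with at most $2^n-1$ colors. This proves $(i)$.

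The $n$ simple modules form a clique, so $(ii)$ follows from $(i)$ and Theorem~\ref{thm:segovia}. Part $(iii)$ follows from Proposition~\ref{prop:reptheory}$(i)$ and Corollary~\ref{cor:threshold}.
\end{proof}

\subsection{Boolean lattices and polytopes}

We use the neighborly cubical polytopes in the following form.

\begin{theorem}[Joswig and Ziegler \cite{JZ00}]\label{thm:JZ}
For every $n\geq4$ there is a combinatorial $n$-cube $C\subseteq\R^n$ defined by inequalities
\[
|x_k|\leq\ell_k(x_1,\dots,x_{k-1}),\qquad 1\leq k\leq n,
\]
with each $\ell_k$ affine and positive on $C$, such that the projection $\pi$ to the last four coordinates maps the graph of $C$ isomorphically onto the graph of $\pi(C)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
The vertices of $C$ correspond to sign vectors $\varepsilon\in\{-,+\}^n$, through the equations $x_k=\varepsilon_k\,\ell_k(x_1,\dots,x_{k-1})$. Along an edge changing $\varepsilon_k$ from $-$ to $+$, the coordinates $x_1,\dots,x_{k-1}$ stay constant and $x_k$ increases. For small $\delta>0$, the functional $f(x)=\sum_k\delta^kx_k$ therefore increases along all these edges. So $f$ orients the graph of $C$ as the Hasse diagram of the Boolean lattice.

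Let $P\subseteq\R^5$ be the image of $C$ under $x\mapsto(\pi(x),f(x))$. Since $n\geq5$, the five coordinates of this map are linearly independent, and $P$ is a $5$-polytope.

By Theorem~\ref{thm:JZ}, each vertex and each edge of $C$ is the set of maximizers of a functional that factors through $\pi$. Hence the vertices of $C$ map bijectively to the vertices of $P$, and the edges of $C$ map to edges of $P$. Conversely, the preimage in $C$ of an edge of $P$ is a face with exactly two vertices, so it is an edge. Thus $P$ has the same graph as $C$, and its last coordinate induces the Boolean orientation.
\end{proof}

\section{Open questions}\label{sec:questions}

The proof of Lemma~\ref{lem:cover} relies on the fact that an element of degree three cannot have two lower covers and two upper covers. We do not know what happens in higher degree.

\begin{question}
For $r\geq4$, is the Hasse diagram of every $r$-Hasse-regular semidistributive lattice the dual graph of a triangulated $(r-1)$-sphere?
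\end{question}

The lattices in Theorem~\ref{thm:boolean} are $n$-Hasse-regular and have dimension $n$, while the examples of \cite{Pol26} are not extremal. Neither decides the following.

\begin{question}
For $r\geq4$, does every $r$-Hasse-regular semidistributive extremal lattice have dimension $r$? If not, is its dimension bounded in terms of $r$?
\end{question}

Theorem~\ref{thm:torsion}$(i)$ holds without extremality. For $n\geq4$, however, we have no way to turn that coloring into a bounded number of linear extensions.

\begin{question}
Is the dimension of every finite lattice of torsion classes bounded in terms of the number of simple modules?
\end{question}

\end{document}
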